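# An entropy formula for the storage capacity of correlated perceptrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many Gaussian patterns can be stored by $K$ perceptrons whose outputs must show prescribed correlations $c_1,\dots,c_K$. For every $K$ and all admissible correlations, we prove that the capacity per coupling lies within a universal factor of
$$\min_{1\le m\le K}\ \frac1{D_m}\ln\frac{K+1}{K+1-m},$$
where $D_m$ is the relative entropy of $m$ outputs with respect to independent fair signs. Under a noise sensitivity condition, a smoothed form of this expression is asymptotically exact for large $K$. The proofs make no replica assumption and also cover error-free storage in tree networks with a fixed Boolean decoder. The capacity can grow like $(\ln K)^\delta$ for every $0\le\delta\le1$, which answers a question of Malzahn, Engel and Kanter.

## 1 Introduction

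A two-layer network outperforms its hidden units because they can share the task of storing the patterns. Malzahn, Engel and Kanter [1] isolated this effect by removing the output unit and prescribing the correlations among $K$ perceptrons directly. Extending the method of Gardner and Derrida [2], they computed the capacity $\alpha_c$ within replica symmetry and evaluated it for $K=2$ and $K=3$. They left open the effect of replica symmetry breaking and the behaviour for large $K$.

Most other work concerns particular decoders. Replica calculations give $\alpha_c\sim\log_2K$ for the parity machine [3], in agreement with the counting bound [4], and $\alpha_c\propto\sqrt{\ln K}$ for the committee machine [5]. The correlations in machines with $K=3$ were computed with one step of symmetry breaking in [6]. Upper bounds for committee machines appear in [7]. For a single spherical perceptron, an exact variational formula for the free energy has recently been proved [8]; see also [9].

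The closest rigorous work is that of Montanari and Zhou [10] on the possible distributions of projections of Gaussian data. Their outer bound combines relative entropy with Wasserstein distance. Their inner bound comes from the second moment method and requires zero mean and finite $\chi^2$ divergence. We are not aware of earlier bounds that match uniformly in $K$ and in the correlations. Here we prove such bounds and use them to address three questions raised in [1].

*Partial sets of hidden units:* Each group of $m$ units imposes one entropy constraint, which involves only $c_1,\dots,c_m$. Up to a universal factor there are no other obstructions.

*Cheap and expensive correlations:* The lowest correlation contributes a term of order $Kc_1^2$ to $1/\alpha_c$. The highest contributes only $c_K^2/\ln K$.

*Scaling with $K$:* Either all exponents $\delta\in[0,1]$ occur in $\alpha_c\propto(\ln K)^\delta$, or the parity machine is isolated. We show that the first alternative holds, even among symmetric Boolean decoders.

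The problem is defined in section 2 and the tools are introduced in section 3. Section 4 states the general result. Sections 5 and 6 apply it to prescribed $c_1,c_K$ and to fixed decoders, and section 7 concludes. The longer proofs are in three appendices.

## 2 The storage problem

The perceptrons have unit coupling vectors $J_k\in\mathbb R^n$ with $n=N/K$. There are $P=\lfloor\alpha N\rfloor$ patterns, whose parts $\xi_k^\mu\in\mathbb R^n$ have independent standard Gaussian components. The limit $N\to\infty$ is always taken first, at fixed $K$ and $\alpha$. As in [1], all target outputs are $+1$. The fields and outputs are
$$h_k^\mu=J_k\cdot\xi_k^\mu,\qquad \tau_k^\mu=\operatorname{sgn}h_k^\mu .$$
We write $\hat\nu_J$ and $\hat Q_J$ for the empirical laws of the vectors $h^\mu\in\mathbb R^K$ and $\tau^\mu\in\{\pm1\}^K$.

Prescribing the mean $c_m$ of every product of $m$ distinct outputs amounts to prescribing the law
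$$Q(\tau)=2^{-K}\Big[1+\sum_{S\ne\emptyset}c_{|S|}\prod_{k\in S}\tau_k\Big].$$
The correlations are admissible exactly when $Q\ge0$.

We allow a little more generality. Fix a transitive group of permutations of the units, for instance all permutations, and let $\bar Q_J$ be the group average of $\hat Q_J$. A *prescription* is a nonempty closed convex set $\mathcal Q$ of invariant laws. It may fix all the $c_m$, fix only some of them, or confine $\tau$ to the legal internal representations of a decoder.

- A law $Q$ is *storable* at load $\alpha$ if the following holds for every sequence of laws $Q_N\to Q$ with $PQ_N$ integer valued: with probability tending to one, some $J$ has $\hat Q_J=Q_N$.
- A prescription $\mathcal Q$ is *excluded* at load $\alpha$ if it has a neighbourhood that, with probability tending to one, contains no $\bar Q_J$.

We write $\alpha_c\ge a$ if $\mathcal Q$ contains a storable law at each load below $a$. We write $\alpha_c\le a$ if $\mathcal Q$ is excluded at each load above $a$. Thus lower bounds refer to exact storage, while upper bounds rule out even approximate storage.

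Throughout, $C$ denotes universal constants, $\asymp$ means equality up to such constants, and $\sim$ means that the ratio tends to one.

## 3 Formalism

Let $D(\cdot\|\cdot)$ be relative entropy and $U$ the uniform law on signs. Let $\gamma$ be the standard Gaussian law and $\varphi$ its density. The letters $z,g,g'$ denote independent standard Gaussians. A sign with mean $u$ has relative entropy
$$\psi(u)=\tfrac{1+u}2\ln(1+u)+\tfrac{1-u}2\ln(1-u),\qquad u^2/2\le\psi(u)\le u^2 .$$
We often use the variational inequality $D(\rho\|\rho')\ge\mathbb E_\rho f-\ln\mathbb E_{\rho'}e^f$.

For a set $S$ of units let $Q_S$ be the marginal of $Q$. Let $D_m$ be the average of $D(Q_S\|U)$ over all $S$ of size $m$. If $S_p$ contains each unit independently with probability $p$, the *entropy profile* of $Q$ is
$$F(p)=\mathbb E\,D(Q_{S_p}\|U)=\sum_m\binom Kmp^m(1-p)^{K-m}D_m .\tag{1}$$
This quantity is familiar from information theory [11]. The chain rule gives
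$$F'(p)=\sum_k\mathbb E\,\psi\big(\mathbb E[\tau_k\mid\tau_{S_p\setminus k}]\big).\tag{2}$$
By Jensen's inequality each term is nondecreasing in $p$. Hence $F$ is nondecreasing and convex, with $F(0)=0$. For the same reason $D_m$ is convex in $m$.

We need the standard *comparison principle* for channels (cf. [12]). Suppose that for each $k$ two channels $V_k,W_k$ and two reference laws $v_k,w_k$ satisfy
$$D(W_k\rho\,\|\,w_k)\le D(V_k\rho\,\|\,v_k)\quad\text{for every input law }\rho .$$
Then the same inequality holds for the product channels and product references, for every joint law of the $K$ inputs. To see this, replace one channel at a time. In the chain rule only the relative entropy of output $k$ given the other outputs changes, and the hypothesis applies to the conditional law of input $k$.

The main step is to decide which laws of the fields can be realized. For $h$ with law $\nu$ on $\mathbb R^K$ and $\mathbf s\in[0,1)^K$, put
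$$Y_k=\sqrt{s_k}\,h_k+\sqrt{1-s_k}\,z_k,\qquad\Gamma(\mathbf s)=D(\text{law of }Y\,\|\,\gamma).$$
We write $\Gamma(s)$ when all $s_k=s$. Define also
$$\ell(s)=-\tfrac12\ln(1-s),\qquad\ell_-(s)=\ell(s)+\ln(1-s/2).$$
If $s=2q/(1+q)$, then $\ell_-(s)=-\frac12\ln(1-q^2)$. In particular
$$\ell_-(s)\ge\max\{s^2/8,\ \ell(s)-\ln2\}.\tag{3}$$

**Proposition.** (i) *Let $J$ be chosen as a function of the patterns on events $E_N$ whose probabilities stay bounded away from zero. Let $\nu$ be a limit point of the law of $h^\mu$ given $E_N$, with $\mu$ uniformly random. Then for all $\mathbf s$,*
$$\alpha\,\Gamma(\mathbf s)\le\frac1K\sum_k\ell(s_k).\tag{4}$$

(ii) *Let $\nu$ be invariant with finite second moments, and suppose that*
$$\alpha\,\Gamma(s)\le\ell_-(s)\quad\text{for all }s\in[0,1).\tag{5}$$
*Then $\min_JW_2(\hat\nu_J,\nu)\to0$ in probability, where $W_2$ is the quadratic Wasserstein distance.*

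The proof is in appendix A. The necessary and the sufficient condition differ by at most $\ln2$ at every resolution. Their form resembles the constraints of the generalized random energy model [13].

## 4 General results for arbitrary correlations

Write $\ln_+=\max(\ln,0)$. Appendices B and C transfer the proposition from fields to outputs, with the following result.

**Theorem.** *There is a universal constant $C_0$ such that the following holds for all $K$ and $\alpha$.*

(a) *If $\mathcal Q$ is not excluded, it contains a law with*
$$\alpha F(1-\epsilon)\le\ln\frac{C_0}\epsilon\quad\text{for all }\epsilon\in(0,1).\tag{6}$$

(b) *An invariant law is storable if, for some $0<\beta\le1/C_0$,*
$$\alpha F(1-\epsilon)\le\beta+(1-C_0\beta)\ln_+\frac1{C_0\epsilon}\quad\text{for all }\epsilon\in(0,1).\tag{7}$$

To turn this into a formula for the capacity, define
$$\alpha_*(Q)=\inf_{0<p<1}\frac{-\ln(1-p)}{F(p)}.$$
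Then, for every $K$ and every prescription,
$$\boxed{\ \alpha_c\asymp\sup_{Q\in\mathcal Q}\alpha_*(Q).\ }\tag{8}$$
Indeed, (6) gives $\alpha F(p)\le-C\ln(1-p)$ for $p\ge1/2$, and convexity extends this to $p<1/2$. Conversely, $\alpha\le\kappa\alpha_*$ implies
$$\alpha F(1-\epsilon)\le\kappa\ln C_0+\kappa\ln_+\frac1{C_0\epsilon}.$$
For a small universal $\kappa$ this yields (7) with $\beta=1/(2C_0)$.

The expression in the abstract, call it $A$, satisfies $A\le\alpha_*\le eA$. For the first inequality, the number $j$ of units missing from $S_{1-\epsilon}$ obeys $\mathbb E[(K+1)/(j+1)]\le1/\epsilon$. Jensen's inequality then gives $AF(1-\epsilon)\le\ln(1/\epsilon)$. For the second inequality and $m<K$, use $F(m/K)\ge D_m$ and $\ln\frac K{K-m}\le2\ln\frac{K+1}{K+1-m}$. For $m=K$, use $F(\frac K{K+1})\ge D_K/e$.

The constants disappear when a small fraction of missing units suffices to hide the correlations. This is a quantitative form of noise sensitivity [14]. Consider a sequence of prescriptions, each consisting of one nonuniform law. Then
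$$\boxed{\ \alpha_*F(p)\to0\ \text{ for each fixed }p<1\quad\Longrightarrow\quad\alpha_c\sim\alpha_* .\ }\tag{9}$$
For the lower bound take $\alpha\le(1-2\eta)\alpha_*$ and $\beta=\eta/C_0$. The definition of $\alpha_*$ gives (7) for $\epsilon$ below some $\epsilon_\eta>0$. For larger $\epsilon$ the left side of (7) is eventually below $\beta$. For the upper bound, convexity gives, for $p\le p_1<1$,
$$\frac{\alpha_*F(p)}{-\ln(1-p)}\le\frac{\alpha_*F(p_1)}{p_1}\to0 .$$
So the infimum defining $\alpha_*$ is approached with $p\to1$, where the constant in (6) is negligible.

In the examples we use one special case of (b). Suppose that $\Lambda\to\infty$ and that, for a fixed $\eta>0$,
$$\alpha F(1)\le(1-\eta)\ln\Lambda,\qquad\alpha F\Big(1-\frac{\ln\Lambda}\Lambda\Big)\to0 .\tag{10}$$
Then the law is eventually storable. This follows by checking (7) with $\beta=\eta/(2C_0)$, separately for $\epsilon$ above and below $(\ln\Lambda)/\Lambda$.

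## 5 Prescribed $c_1$ and $c_K$

This is the case analysed in [1], with the other correlations left free. By reversing all couplings we may assume $c_1\ge0$. Admissible values satisfy $c_K\ge Kc_1-(K-1)$ [1]. For all such values and all $K\ge2$ we find
$$\frac1{\alpha_c}\asymp Kc_1^2+\frac{c_K^2}{\ln K}.\tag{11}$$
If $K\to\infty$ with $Kc_1^2\ln K=o(c_K^2)$, then more precisely
$$\alpha_c\sim\frac{\ln K}{\psi(c_K)}.\tag{12}$$

Every invariant law with these correlations has $F(p)\ge pK\psi(c_1)$ and $F(p)\ge p^K\psi(c_K)$. Taking $p\to0$ and $p=1-1/K$ gives the upper bound on $\alpha_c$ in (11). Taking $\epsilon=1/(K\ln K)$ in (6) gives the one in (12).

For the lower bounds let $K\ge3$. Choose one unit uniformly at random, and give the others independent outputs with mean $a$. Let the chosen output be their product times an independent sign of mean $c_K$. The highest correlation is then $c_K$, and the lowest is
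$$\frac{(K-1)a+c_Ka^{K-1}}K\ \ge\ \frac a3 .$$
As $a$ runs through $[0,1]$, this covers the admissible range of $c_1$.

Given the chosen unit, a proper subset $S$ has relative entropy at most $|S|\psi(a)$. The full set has at most $K\psi(a)+\psi(c_K)$. By convexity,
$$F(p)\le9pKc_1^2+p^K\psi(c_K).$$
Now (12) follows from (10) with $\Lambda=K$. For (11) use $p^K\ln K\le-C\ln(1-p)$, which is checked separately for $1-p$ above and below $K^{-1/2}$. For $K=2$ it suffices that $F(p)\le pD_2\le p(2c_1^2+c_2^2)$.

In particular, $c_K=1$ and $c_1^2=1/(K\ln^\delta K)$ give $\alpha_c\asymp(\ln K)^\delta$ for every $\delta\in[0,1]$.

## 6 Fixed decoders

Now let $\mathcal Q$ consist of all invariant laws on the legal representations. For a decoder that is odd under $\tau\to-\tau$, random targets are equivalent to targets $+1$. Put $M=\sum_k\tau_k$. The results are collected in table 1.

| Machine | Legal representations | Capacity as $K\to\infty$ |
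|---|---|---|
| square wave, $K/L^2\to\infty$ | $\sin(\pi M/L)>0$ | $\sim\log_2(K/L^2)$ |
| OR | $M>-K$ | $\sim2^K\ln K$ |
| committee | $M>0$ | $\asymp1$ |

*Table 1. Capacities for error-free storage. In the first and last rows $K$ is odd, and $L$ is even.*

*Square wave.* For $L=2$ this is the parity machine up to a sign. Put $\Lambda=K/L^2$. On odd integers the decoder has the expansion
$$f(M)=\sum_{r=1}^{L-1}a_re^{i\pi rM/L},\qquad\sum_r|a_r|^2=1 .$$
The uniform law on legal representations has density $1+f$, so $F(1)=\ln2$. Averaging over $j$ units multiplies the $r$th term by $\cos^j(\pi r/L)$. Bounding relative entropy by $\chi^2$ and using the Cauchy–Schwarz inequality, we get
$$F(1-\epsilon)\le\sum_{r=1}^{L-1}\Big[1-\epsilon\sin^2\frac{\pi r}L\Big]^K\le2\sum_{r\ge1}e^{-4\epsilon\Lambda r^2}.\tag{13}$$
Then (10) gives $\alpha_c\ge(1-o(1))\log_2\Lambda$.

For the upper bound take any legal law. Replace the units outside $S_{1-\epsilon}$ by fair signs, and call the new sum $M'$. Given $\tau$, it has mean $(1-\epsilon)M$ and variance at most $2\epsilon K$. Take $\epsilon=1/(\Lambda\ln\Lambda)$ and fix $\eta>0$. Let $B$ be the event that $M'$ is within $\eta L$ of a legal value or that $|M'|>L\Lambda/2$. Chebyshev's inequality, applied separately for $|M|\le L\Lambda$ and $|M|>L\Lambda$, shows that $B$ has probability $1-o(1)$.

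Under $U$, the variable $M'$ becomes equidistributed on the odd residues modulo $2L$, because its $\chi^2$ divergence is the middle expression of (13) at $\epsilon=1$. So $B$ has probability at most $\frac12+\eta+o(1)$ under $U$. Data processing and $\eta\to0$ give $F(1-\epsilon)\ge\ln2-o(1)$, and (6) gives the matching upper bound.

Choosing $L\sim\sqrt K\,2^{-(\ln K)^\delta/2}$ produces a symmetric Boolean decoder with $\alpha_c\sim(\ln K)^\delta$, for any $0<\delta\le1$.

*OR machine.* The case $K=2$ was introduced in [1]. Every legal law has $D_K\ge-\ln(1-2^{-K})$, so $F(p)\ge2^{-K}p^K$. The upper bound is (6) with $\epsilon=1/(K\ln K)$. The uniform legal law has $|c_m|=1/(2^K-1)$ for all $m$. The $\chi^2$ bound gives
$$F(1-\epsilon)\le\frac{(2-\epsilon)^K}{(2^K-1)^2}\le(1+o(1))\,2^{-K}e^{-\epsilon K/2},$$
and (10) applies with $\Lambda=K$.

*Committee machine.* The event $M'\le-\sqrt K/2$ has probability at most $8\epsilon$ under any legal law. Under $U$ it has probability at least $3/32$, by the Paley–Zygmund inequality. Taking $\epsilon=1/200$ in (6) gives $\alpha_c\le C$. The uniform legal law has $\alpha_*\ge1/F(1)=1/\ln2$, which gives the lower bound.

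This last entry disagrees with the replica prediction [5], so we note a check by standard tools. Half-spaces have Rademacher complexity at most $C\sqrt{nP}$. By contraction, $\sum_\mu(M^\mu/\sqrt K)_-$ then deviates from its mean by $O(\sqrt{NP})$, uniformly in $J$. The mean is of order $P$, so the sum can vanish only if $P=O(N)$.

## 7 Conclusions

The capacity of correlated perceptrons is governed by a single balance. The entropy that remains visible when a fraction $\epsilon$ of the units is ignored must be paid for with about $\ln(1/\epsilon)$ nats per coupling. This determines $\alpha_c$ up to a universal factor for all $K$ and all correlations. It gives the exact leading term under the condition in (9).

We have assumed Gaussian inputs and have not optimized the constants. The results therefore do not give precise values for $K=2$ or $3$, and they do not establish a sharp threshold at fixed $K$. When the condition in (9) fails, we expect the exact prefactor to require a Parisi-type formula. The existence proof does not provide an efficient learning algorithm.

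## Appendix A

Here we prove the proposition.

*Part (i).* Put $J_k'=\sqrt{s_k}J_k+\sqrt{(1-s_k)/n}\,g_k$ with fresh Gaussian vectors $g_k$. Compare the law of $(\xi,J')$ given $E_N$ with a reference law in which $\xi$ is unconditioned and the $J'_k$ are independent $\mathcal N(0,I/n)$ vectors. Since $|J_k|=1$, the relative entropy is exactly
$$-\ln\mathbb P(E_N)+n\sum_k\ell(s_k).$$
Under the reference law the variables $Y_k^\mu=\xi_k^\mu\cdot J_k'/|J_k'|$ are independent standard Gaussians. Data processing, superadditivity and convexity give, for uniformly random $\mu$,
$$P\,D(\text{law of }Y^\mu\|\gamma)\le n\sum_k\ell(s_k)+O(1).$$
Both $|J_k'|$ and $|\xi_k^\mu|/\sqrt n$ tend to one in probability, so $Y^\mu$ converges in law to $Y$. Lower semicontinuity of relative entropy gives (4).

*Unequal resolutions.* For invariant $\nu$ we claim
$$\Gamma(\mathbf s)\le\frac1K\sum_k\Gamma(s_k).\tag{14}$$
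Generate coarser observations from finer ones by adding noise. Raising $s_k$ increases $\Gamma$ by the conditional relative entropy of the finer $Y_k$, given the coarser $Y_k$ and the other $Y_l$. The reference conditional law does not involve the other $Y_l$. By convexity, the increment therefore grows when they are made finer. Thus $\Gamma$ is supermodular.

It follows that $\Gamma(\mathbf t)-K^{-1}\sum_k\Gamma(t_k)$ is supermodular and invariant on the finite lattice $\{s_1,\dots,s_K\}^K$. Its maximizers are closed under coordinatewise maxima. The largest maximizer is invariant, hence constant by transitivity, and there the function vanishes. This proves (14).

*Two replicas.* For $\mathbf q\in(-1,1)^K$, let $\gamma_{\mathbf q}$ be the law of $K$ independent pairs $(x_k,y_k)$ of standard Gaussians with correlations $q_k$. If both marginals of $\pi$ equal $\nu$, we claim
$$D(\pi\|\gamma_{\mathbf q})\ge2D(\nu\|\gamma)-\Gamma(\mathbf s),\qquad s_k=\frac{2|q_k|}{1+|q_k|}.\tag{15}$$

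Assume the left side is finite. Under $\gamma_{\mathbf q}$, the vectors $x$ and $y$ are conditionally independent given a standard Gaussian vector $a$. Here $a_k$ has correlation $\sqrt{|q_k|}$ with $x_k$ and $\pm\sqrt{|q_k|}$ with $y_k$. Extend $\pi$ using the reference conditional law of $a$ given $(x,y)$. Write $D[\cdot]$ for relative entropies between this extension and the reference law, and $\mathbb E_0$ for the reference expectation. Since conditional mutual information is nonnegative,
$$D(\pi\|\gamma_{\mathbf q})=D[x,y,a]\ge2D(\nu\|\gamma)+D[a|x]+D[a|y]-D[a].\tag{16}$$

Let $f$ be the density of the law of $a$ with respect to $\gamma$. The variational inequality with test function $\frac12\ln f$ gives
$$D[a]-2D[a|x]\le\mathbb E_\nu\,2\ln\mathbb E_0\big[\sqrt{f(a)}\,\big|\,x\big].$$
Under the reference conditional law we may write, coordinatewise,
$$a=a'+\sqrt{(1-|q|)/2}\;g',\qquad a'=\sqrt{|q|}\,x+\sqrt{(1-|q|)/2}\;g .$$
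Borell's reverse hypercontractive inequality [15], with exponents $1/2$ and $0$, states that for $H\ge0$
$$2\ln\mathbb E\sqrt{H(z)}\le\mathbb E_g\ln\mathbb E_{g'}H\big((g+g')/\sqrt2\big).$$
Applying it for each $x$ gives
$$D[a]-2D[a|x]\le\mathbb E_{\nu,g}\ln\tilde f(a'),\qquad\tilde f(a')=\mathbb E_{g'}f(a).$$
Since $\mathbb E_0\tilde f=1$, the right side is at most the relative entropy between the laws of $a'$ for $x\sim\nu$ and for $x\sim\gamma$. After rescaling, this is $\Gamma(\mathbf s)$. The same bound holds with $y$ in place of $x$. Inserting both into (16) proves (15).

*Part (ii).* We combine the second moment method with concentration, a device due to Frieze [16]. We may assume $D(\nu\|\gamma)<\infty$. Indeed, the law of $\sqrt r\,h+\sqrt{1-r}\,z$ has finite relative entropy, still satisfies (5), and tends to $\nu$ in $W_2$ as $r\to1$.

Let $Z$ be the uniform measure of the set $\{J:W_2(\hat\nu_J,\nu)\le\eta\}$. A change of measure to $\nu^{\otimes P}$ and the law of large numbers give
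$$\mathbb EZ\ge e^{-PD(\nu\|\gamma)-o(N)}.$$

Two independent uniform configurations have independent overlaps $q_k$, with densities proportional to $(1-q_k^2)^{(n-3)/2}$. Their fields are $x^\mu$ and $\mathbf qx^\mu+\sqrt{1-\mathbf q^2}\,z^\mu$, where the $(x^\mu,z^\mu)$ are standard Gaussian and independent of $\mathbf q$. Let $\rho$ be the empirical law of the $(x^\mu,z^\mu)$. By Sanov's theorem, $(\mathbf q,\rho)$ satisfies a large deviation principle with speed $N$ and good rate function
$$-\frac1{2K}\sum_k\ln(1-q_k^2)+\alpha D(\rho\|\gamma).$$

The event that both configurations are counted by $Z$ is closed, because $W_2(\cdot,\nu)$ is weakly lower semicontinuous. As $\eta\downarrow0$, it decreases to the event that both field laws equal $\nu$. By (15), (14) and (5), the rate on the latter event is at least
$$\frac1K\sum_k\ell_-(s_k)+2\alpha D(\nu\|\gamma)-\alpha\Gamma(\mathbf s)\ge2\alpha D(\nu\|\gamma).$$
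The infima of a good rate function over decreasing closed sets converge to its infimum over their intersection. Hence
$$\mathbb P(Z>0)\ge\frac{(\mathbb EZ)^2}{\mathbb EZ^2}\ge e^{-N\zeta(\eta)-o(N)},\qquad\zeta(\eta)\to0\ \text{ as }\eta\to0 .$$

Finally, $R=\min_JW_2(\hat\nu_J,\nu)$ is a $P^{-1/2}$-Lipschitz function of the patterns. So $\mathbb P(R\le\mathbb ER-t)\le e^{-Pt^2/2}$. Since $Z>0$ implies $R\le\eta$, we obtain $\limsup\mathbb ER\le\eta+\sqrt{2\zeta(\eta)/\alpha}$. Let $\eta\to0$.

## Appendix B

Here we prove part (a) of the theorem. Signs may be carried by fields too small to be seen at any one resolution, so we use a sequence of resolutions.

*One unit.* Let $\tau=\pm1$ and $h\in\mathbb R$ have any joint law with $\tau h\ge0$, and put $u=\mathbb E\tau$. For $0<\theta\le1$ let $\theta_j=4^{-j}\theta$. Let $d_j$ be the relative entropy of $Y_j=h+\theta_jz$ with respect to $\mathcal N(0,1+\theta_j^2)$. We claim
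$$\bar d:=\sum_{j\ge1}2^{-j}d_j\ge(1-C_1\theta)\,\psi(u)\tag{17}$$
with a universal $C_1\ge1$. We may assume $\bar d<\infty$. Data processing gives $d_0\le\bar d$.

First we prove a bound with an additive error. For $x\ge0$,
$$\mathbb E(x+z)_-\le\varphi(x),\qquad\mathbb P(x+z<0)\le2\varphi(x),\qquad\mathbb P(0\le x+z\le1)\ge\tfrac12\varphi(x).\tag{18}$$
So $f(t)=\min(t,0)+2\cdot\mathbf 1_{[0,1]}(t)$ satisfies $\mathbb E[f(\tau Y_0/\theta)\mid\tau]\ge0$. Under the reference law, $e^{f(\pm Y_0/\theta)}$ has mean at most $\frac12+C\theta$. Given either value of $\tau$, the law of $Y_0$ therefore has relative entropy at least $\ln2-C\theta$. The average of these relative entropies is $d_0+I(\tau;Y_0)\le d_0+\ln2-\psi(u)$. Hence
$$\psi(u)\le\bar d+C\theta .$$
This proves (17) when $|u|$ exceeds any fixed universal constant.

For small $|u|$, couple the $Y_j$ so that $Y_{j-1}$ is $Y_j$ plus independent noise. Put $\sigma_j=\operatorname{sgn}Y_j$ and $u_j=\mathbb E\sigma_j$. Let $\mathbb P_0$ be the law obtained when $h\sim\gamma$, and let $d\mathbb P_1=(1+u_0\sigma_0)\,d\mathbb P_0$. On $(Y_0,\dots,Y_j)$, the relative entropy of the true law $\mathbb P$ with respect to $\mathbb P_1$ is $\Delta_j=d_j-\psi(u_0)\ge0$. With $\Delta=\bar d-\psi(u_0)$ we have $\Delta_j\le2^j\Delta$.

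Relative entropy dominates squared Hellinger distance. Every event $B$ determined by $(Y_0,\dots,Y_j)$ thus satisfies
$$\big|\sqrt{\mathbb P(B)}-\sqrt{\mathbb P_1(B)}\big|\le\sqrt{\Delta_j}.$$
Under $\mathbb P_1$, the events $\sigma_j\ne\sigma_{j-1}$ and $|Y_j|\le\theta_j$ have probability at most $C\theta_j$. Also $|\mathbb E_1(\sigma_j-\sigma_{j-1})|\le C\theta_j|u_0|$. Consequently, using (18) in the second line,
$$|u_j-u_{j-1}|\le C\big(\theta_j|u_0|+\sqrt{\theta_j\Delta_j}+\Delta_j\big),$$
$$|u-u_j|\le2\mathbb P(\sigma_j\ne\tau)\le C\,\mathbb P(|Y_j|\le\theta_j)\le C(\theta_j+\Delta_j).$$
Summing the first bound up to $j=i$ and adding the second gives
$$|u-u_0|\le C\big(\theta|u_0|+\sqrt{\theta\Delta}+2^i\Delta+4^{-i}\theta\big).$$
Take the least $i\ge1$ with $4^i\Delta\ge\theta$, or let $i\to\infty$ if $\Delta=0$. Then
$$|u-u_0|\le C\big(\theta|u_0|+\sqrt{\theta\Delta}+\Delta\big).$$

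If $|u_0|\ge|u|$, then (17) is immediate. Otherwise, for $|u|$ below a universal constant,
$$\psi(u)-\psi(u_0)\le2|u||u-u_0|\le C\theta u^2+\tfrac12\Delta+C|u|\Delta\le C\theta\psi(u)+\Delta .$$
This is (17).

*All units.* Suppose that $\mathcal Q$ is not excluded, and fix $\eta>0$. Let $E_N$ be the event that some $\bar Q_J$ lies within total variation distance $\eta$ of $\mathcal Q$. Along a subsequence its probability is bounded away from zero. Choose such a $J$ on $E_N$.

The conditional laws of $(\tau^\mu,h^\mu)$ are tight. Indeed, the mean square field is at most $P^{-1}$ times the squared operator norm of the pattern matrix, which has bounded expectation. Take a limit point. It satisfies $\tau_kh_k\ge0$ and (4).

Set $\theta=\epsilon/C_1$ and consider two channels for each unit. The first draws $j$ with probability $2^{-j}$ and outputs $(j,h+\theta_jz)$. The second outputs $\tau$ with probability $1-\epsilon$ and erases it otherwise. Inequality (17) is the hypothesis of the comparison principle. Using (4) with $s_k=1/(1+\theta_{j_k}^2)$, we find that the law of $\tau$ satisfies
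$$\alpha F(1-\epsilon)\le\sum_{j\ge1}2^{-j}\,\tfrac12\ln(1+\theta_j^{-2})\le\ln\frac C\epsilon .$$
By convexity its group average satisfies the same bound and lies within $\eta$ of $\mathcal Q$. Letting $\eta\to0$ and using compactness proves (6).

## Appendix C

Here we prove part (b). The obvious choice of fields, $h_k=\tau_k|g_k|$, violates (5) whenever $c_1\ne0$, since $\Gamma(s)$ is then linear in small $s$. We centre the fields instead. Removing such a linear term follows the idea of the weighted second moment method [17]. We centre conditionally on a random set of revealed outputs, as in the pinning lemma [18].

*The fields.* Draw $\tau\sim Q$. Independently draw times $t_k$ uniform on $[0,1]$ and $T$ uniform on $[0,\frac12]$. Given the times, define
$$b_k=\mathbb E\big[\tau_k\,\big|\,\tau_l:\ t_l<\min(t_k,T)\big],\qquad h_k=(\tau_k-b_k)\,|g_k| .$$
The law $\nu$ of $h$ is invariant, and $\tau_kh_k\ge0$. If $C_0\ge8$, then (7) gives $\alpha F(7/8)\le\beta$. By convexity and (2),
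$$\alpha F'(3/4)\le8\beta,\qquad\alpha\sum_k\mathbb Eb_k^2\le2\alpha F'(1/2)\le16\beta .\tag{19}$$

*One unit.* Let $W_b$ be the channel $\tau\mapsto\sqrt s\,(\tau-b)|g|+\sqrt{1-s}\,z$. Let $\omega_b$ be its output law when $\mathbb E\tau=b$. With universal $C_2,C_3\ge1$ we claim
$$D(\omega_b\|\gamma)\le C_2\,b^2\ell_-(s),\tag{20}$$
$$D(W_b\rho\|W_b\rho')\le\lambda D(\rho\|\rho'),\qquad\lambda=\min\{s,\ 1-\sqrt{1-s}/C_3\}.\tag{21}$$

For (20), note that $h=(\tau-b)|g|$ has mean zero and variance $1-b^2$. If $|b|\le1/4$, its $\chi^2$ divergence from $\gamma$ is
$$\frac12\sum_\pm\frac{(1\pm b)^2}{(1\mp b)\sqrt{2-(1\mp b)^2}}-1\le Cb^2,$$
because this expression is smooth, even and zero at $b=0$. The noise multiplies the $j$th Hermite coefficient by $s^{j/2}$, and the first coefficient vanishes. So $D(\omega_b\|\gamma)\le Cb^2s^2$.

If $|b|>1/4$ and $s\le1/8$, take an independent copy $h'$ of $h$. Mehler's formula gives
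$$1+\chi^2(\omega_b\|\gamma)\le(1-s^2)^{-1/2}\,\mathbb E\,e^{shh'/(1-s^2)}\le1+Cs^2,$$
since $\mathbb Ehh'=0$ and $|hh'|\le4|gg'|$. If $|b|>1/4$ and $s>1/8$, convexity gives $D(\omega_b\|\gamma)\le\ell(s)\le C\ell_-(s)$. Together with (3), the three cases prove (20).

For (21), let $p_\pm$ be the two output densities and $p_v=vp_++(1-v)p_-$. The Fisher information of the output about $v$ is
$$I(v)=\int\frac{(p_+-p_-)^2}{p_v}=\frac1{v(1-v)}\Big[1-\int\frac{p_+p_-}{p_v}\Big].$$
Moreover $D(p_u\|p_w)=\int_w^u(u-v)I(v)\,dv$. The same formula holds for the input, with $1/(v(1-v))$ in place of $I(v)$. So it suffices to bound $\int p_+p_-/p_v$ below by $1-\lambda$. Using the same $g$ in both mixtures, the Cauchy–Schwarz inequality gives
$$\int\frac{p_+p_-}{p_v}\ge\Big(\int\sqrt{p_+p_-}\Big)^2\ge\Big(\mathbb E\,e^{-sg^2/(2(1-s))}\Big)^2=1-s .$$
Also, the event $|g|\le\sqrt{1-s}/2$ shows that $p_\pm(y)\ge1/C$ for $|y|\le\sqrt{1-s}$. Hence $\int p_+p_-/p_v\ge\int\min(p_+,p_-)\ge\sqrt{1-s}/C_3$. This proves (21).

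*Verification of (5).* Conditioning can only increase relative entropy with respect to $\gamma$. Condition on all times, put $A=\{k:t_k<T\}$, and apply the chain rule in the order of the $t_k$. In each term condition also on the earlier outputs in $A$. Each $k\in A$ then contributes $D(\omega_{b_k}\|\gamma)$. Given $\tau_A$, the remaining $Y_k$ have marginals $\omega_{b_k}$. Therefore
$$\Gamma(s)\le\sum_k\mathbb E\,D(\omega_{b_k}\|\gamma)+\Xi,\qquad\Xi=\mathbb E\,D\Big(\text{law of }Y_{A^c}\text{ given }\tau_A\,\Big\|\,\bigotimes_{k\notin A}\omega_{b_k}\Big).$$
By (19) and (20), the sum is at most $16C_2\beta\ell_-(s)/\alpha$.

To bound $\Xi$, use (21) and the comparison principle. They replace each $W_{b_k}$ by the channel that reveals $\tau_k$ with probability $\lambda$, the reference input having mean $b_k$. If $B\subset A^c$ is the revealed set, this gives
$$\Xi\le\mathbb E\Big[D(Q_{A\cup B}\|U)-D(Q_A\|U)-\sum_{k\in B}\psi(b_k)\Big].$$
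With $x=\lambda(1-T)$, equations (1) and (2) turn this into
$$\Xi\le\mathbb E\big[F(T+x)-F(T)-xF'(T)\big].$$

For $s\le1/4$ we have $x\le s$, so
$$\Xi\le2s\int_0^{1/2}[F'(t+s)-F'(t)]\,dt\le2s^2F'(3/4).$$
By (19) and (3), $\alpha\Xi\le128\beta\ell_-(s)$.

For $s>1/4$ we use $1-T-x\ge\sqrt{1-s}/(2C_3)$. If $C_0\ge4C_3$, then (7) and (3) give
$$\alpha\Xi\le\beta+(1-C_0\beta)\ell_-(s)\le(128\beta+1-C_0\beta)\,\ell_-(s).$$
In both cases (5) holds once $C_0\ge16C_2+128$.

*Exact storage.* By the proposition, with probability tending to one some $J$ has $W_2(\hat\nu_J,\nu)=o(1)$. It remains to obtain the required signs exactly. By invariance and (19),
$$\nu(h_k=0)\le\mathbb Eb_k^2\le\frac1{8\alpha K}.$$
So there is $\kappa>0$ with $\nu(|h_k|\le2\kappa)\le1/(4\alpha K)$.

List $P$ output vectors $\tilde\tau^\mu$ with empirical law $Q_N$. Draw $\tilde h^\mu$ independently from the conditional law of $h$ given $\tau=\tilde\tau^\mu$, setting $\tilde h^\mu=0$ if $Q(\tilde\tau^\mu)=0$. Their empirical law also tends to $\nu$ in $W_2$. After reordering the list, $\sum_\mu|h^\mu-\tilde h^\mu|^2=o(n)$.

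Fix $k$ and put $x_\mu=\tilde\tau_k^\mu h_k^\mu$. Then $\sum_\mu(x_\mu)_-^2=o(n)$, and the set $B=\{\mu:x_\mu<\kappa\}$ has at most $n/2$ elements. Suppose that no coupling vector realizes all the signs $\tilde\tau_k^\mu$ strictly. Gordan's theorem then gives a unit vector $y\ge0$ with
$$\sum_\mu y_\mu\tilde\tau_k^\mu\xi_k^\mu=0 .$$
Taking the scalar product with $J_k$ gives $\kappa\sum_{\mu\notin B}y_\mu\le\sum_\mu y_\mu(x_\mu)_-=o(\sqrt n)$. Hence $y$ has Euclidean norm $o(1)$ outside $B$ and its $\lfloor n/4\rfloor$ largest other entries.

Let $X$ be the matrix with columns $\xi_k^\mu$. With probability tending to one, $\|X\|\le r\sqrt n$ for a constant $r$ depending on $\alpha K$. Thus $X$ would map some unit vector with at most $3n/4$ nonzero entries to a vector of length $o(\sqrt n)$.

A standard net argument rules this out. Such unit vectors have a $t$-net of size at most $2^P(3/t)^{3n/4}$. For each net point $v$,
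$$\mathbb P\big(|Xv|\le2rt\sqrt n\big)\le(Crt)^n .$$
For small fixed $t$ the union bound tends to zero. Then every such unit vector has $|Xv|\ge rt\sqrt n$, a contradiction. So each perceptron can realize its required signs, and $Q$ is storable.
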